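\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{xspace}

\def\TW{\textsc{Treewidth}\xspace}
\def\ECClong{\textsc{Edge Clique Cover}\xspace}
\def\ECC{\textsc{ECC}\xspace}
\def\collapse{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}\xspace}
\def\opt{\mathrm{opt}}
\def\val{\mathrm{val}}
\def\tw{\mathrm{tw}}
\def\ecc{\mathrm{ecc}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title{Lossy Kernel Bounds for\\ Treewidth and Edge Clique Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A lossy kernel shrinks an instance of an optimization problem so that a good solution of the small instance can be turned into an almost equally good solution of the original one. Some problems without exact polynomial kernels have lossy ones. For others, lossy kernels have been excluded by compositions that encode the OR of many hard instances.

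\hspace{10pt} We study two problems whose classical lower bounds encode an AND instead. Lokshtanov, Panolan, Ramanujan and Saurabh (STOC 2017) asked whether they have polynomial kernels with a constant approximation ratio. We answer both questions in the negative. With $k$ bounding the value of the solution, the following hold unless \collapse:
\begin{itemize}
\item \TW has no $\alpha$-approximate polynomial kernel for any constant $\alpha$. Ratio $O(\sqrt{\log k})$ is achievable.
\item \ECClong has no $k^{1-\eps}$-approximate polynomial kernel for any $\eps>0$. Ratio $k+1$ is trivial.
\end{itemize}

\hspace{10pt} Both bounds remain true for randomized preprocessing that talks to an unbounded solver for any number of rounds, provided that it sends only $n^{1-\eps}k^{O(1)}$ bits on $n$-vertex graphs. The exponent of $n$ is optimal, since $O(kn\log n)$ bits suffice to solve either problem exactly.
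\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter $k$. The kernel is \emph{polynomial} if this bound is $k^{O(1)}$. The usual way to show that no polynomial kernel exists is to \emph{compose} many instances of an NP-hard problem into one instance with a small parameter~\cite{BDFH09,BJK14}. If the composed instance expresses the OR of the inputs, a polynomial kernel implies \collapse by a theorem of Fortnow and Santhanam~\cite{FS11}. If it expresses their AND, the same conclusion follows from a theorem of Drucker~\cite{Drucker15}; see also Dell~\cite{Dell16}. For deterministic kernels, Fomin and Golovach~\cite{FG26} recently strengthened both conclusions to $\mathrm{NP}=\mathrm{coNP}$.

These results concern exact preprocessing. Lokshtanov \emph{et al.}~\cite{LPRS17} introduced \emph{$\alpha$-approximate kernels}, also called lossy kernels, which may lose a factor $\alpha$ in the quality of the solution. Such a kernel has two parts. A reduction algorithm produces the small instance. A lifting algorithm then turns a solution of the small instance into a solution of the original one.

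The lifting algorithm is what makes lower bounds difficult. It sees the whole input, so the small instance alone need not reveal the optimum, even approximately. A lossy kernel is thus a short conversation with a solver, and theorems about compression do not directly apply to it. For OR-compositions, Lokshtanov \emph{et al.} overcame this difficulty using the lower bound of Dell and van Melkebeek~\cite{DvM14} for \emph{oracle communication protocols}. They showed, for example, that \textsc{Longest Path} has no constant-ratio polynomial kernel unless \collapse. Fomin and Golovach~\cite{FG26} weakened the complexity assumption in this framework, at the price of extra conditions on the lifting algorithm. The framework does not cover AND-compositions. As noted in~\cite{LPRS17}, that would require extending Drucker's theorem to protocols, a question raised in~\cite{Drucker15}.

Two of the open problems in~\cite{LPRS17} are of the AND type. The first asks whether \TW has a constant-ratio polynomial kernel. This problem has no exact polynomial kernel unless \collapse~\cite{BDFH09,Drucker15}, and it has a polynomial-time $O(\sqrt{\log k})$-approximation~\cite{FHL08}. Wu \emph{et al.}~\cite{WAPL14} excluded constant-factor approximation algorithms under the Small Set Expansion Hypothesis. Bonnet proved NP-hardness, first for the factor $1.00005$~\cite{Bonnet25} and recently for every constant factor~\cite{Bonnet26}. Hardness of approximation does not by itself exclude a lossy kernel, because the small instance may take exponential time to solve. The second question is the same one for \ECClong. This problem has a kernel with $2^k$ vertices~\cite{GGHN08}, and Cygan \emph{et al.}~\cite{CKPPW14} excluded exact polynomial kernels by an AND-composition. Approximate Turing kernels for it are known under a different parameter, the treewidth of the input~\cite{HKP20}.\\

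\noindent\textbf{Our results:} We settle both questions. Unless \collapse, \TW has no polynomial kernel of any constant ratio (Theorem~\ref{thm:tw}), and \ECClong has none of ratio $k^{1-\eps}$ (Theorem~\ref{thm:ecc}). The second ratio is essentially the best possible. For \TW, the ratios between a constant and $\sqrt{\log k}$ remain open. Table~\ref{tab} lists the bounds.

Both theorems come from a general statement, that an AND-composition with a gap excludes lossy kernels (Lemma~\ref{lem:framework}). To prove it we hide one instance among many YES-instances, as Drucker does. If the hidden instance is a NO-instance, the conversation with the solver must take a turn that is unusual for YES-instances. The difficulty is to certify this without access to the solver. We show that it suffices to know the solver's replies along a few fixed conversations, and to prove lower bounds on the probabilities of following these conversations or leaving them at a given point.

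\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \quad Excluded \quad & \quad Achievable \quad \\ \hline
\quad \TW, ratio of a polynomial kernel \quad & \quad every constant \quad & \quad $O(\sqrt{\log k})$~\cite{FHL08} \quad \\ \hline
\quad \ECClong, ratio of a polynomial kernel \quad & $k^{1-\eps}$ & $k+1$ (trivial) \\ \hline
\quad Either problem, bits sent at a constant ratio \quad & $n^{1-\eps}k^{O(1)}$ & $O(kn\log n)$ \\ \hline
\end{tabular}
\end{center}
\caption{Bounds for lossy preprocessing of $n$-vertex graphs. The middle column holds unless \collapse and is proved in this paper.}
\label{tab}
\end{table}

\section{Lossy Kernelization Lower Bounds}
\label{sec:framework}

This section fixes the model and states the tool behind both lower bounds. Throughout, $\Pi$ is a minimization problem on graphs. Feasibility of a solution $S$ can be checked in polynomial time, and its value $\val(S)$ is a nonnegative integer computable in polynomial time. We write $\opt(G)$ for the optimum. Following~\cite{LPRS17}, values above the parameter are truncated:
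\[
\val_k(S):=\min\{\val(S),k+1\},\qquad \opt_k(G):=\min\{\opt(G),k+1\}.
\]
An infeasible solution has $\val_k(S)=\infty$. The ratio $\alpha\ge1$ may be a function of $k$. We write $[m]:=\{1,\dots,m\}$, and $\log$ is to base two.

\begin{definition}[$\alpha$-approximate kernel~\cite{LPRS17}]
An \emph{$\alpha$-approximate kernel} of size $f(k)$ consists of two polynomial-time algorithms. The first maps $(G,k)$ to an instance $(G',k')$ of at most $f(k)$ bits. The second receives both instances and a solution $S'$ for $(G',k')$, and returns a solution $S$ for $(G,k)$ with
\[
\frac{\val_k(S)}{\opt_k(G)}\le\alpha(k)\cdot\frac{\val_{k'}(S')}{\opt_{k'}(G')}.
\]
\end{definition}

We work with the more general oracle protocols of~\cite{DvM14}; lossy versions of these were studied in~\cite{FLLSTZ23}. A randomized polynomial-time player, Alice, holds the input and exchanges messages with an oracle. Each reply of the oracle is an arbitrary fixed function of the messages Alice has sent so far. The \emph{cost} is the maximum number of bits that Alice sends. The replies are free.

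\begin{definition}[$\alpha$-approximate protocol]
A protocol for $\Pi$ is \emph{$\alpha$-approximate} if, on every input $(G,k)$ with $1\le\opt(G)\le k/\alpha(k)$, Alice outputs a feasible solution of value at most $k$ with probability at least $2/3$.
\end{definition}

\begin{lemma}
\label{lem:kernel}
An $\alpha$-approximate kernel of size $f(k)$ gives an $\alpha$-approximate protocol of cost $f(k)$.
\end{lemma}

\begin{proof}
Alice sends $(G',k')$, receives an optimal solution, and lifts it to a solution $S$. If $1\le\opt(G)\le k/\alpha(k)$, then $\val_k(S)\le\alpha(k)\opt(G)\le k$. Hence $S$ is feasible and $\val(S)\le k$. \qed
\end{proof}

A \emph{promise problem} is a pair $(Y,N)$ of disjoint sets of strings. The next definition is the AND counterpart of the gap cross-compositions of~\cite{LPRS17}.

\begin{definition}[$\alpha$-gap AND-composition]
An \emph{$\alpha$-gap AND-composition} from $(Y,N)$ to $\Pi$ is a polynomial-time algorithm that maps strings $x_1,\dots,x_t\in\{0,1\}^s$ to an instance $(H,k)$. For all sufficiently large $s$ and all $t\le2^s$, it satisfies:
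\begin{itemize}
\item $|V(H)|\le t\cdot s^{O(1)}$ and $k\le s^{O(1)}$;
\item if every $x_i$ is in $Y$, then $1\le\opt(H)\le k/\alpha(k)$;
\item if some $x_i$ is in $N$, then $\opt(H)>k$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:framework}
Suppose that $(Y,N)$ has an $\alpha$-gap AND-composition to $\Pi$, and that $\Pi$ has an $\alpha$-approximate protocol of cost $n^{1-\eps}k^{O(1)}$ on $n$-vertex graphs for some $0<\eps<1$. Then there are nondeterministic circuits of polynomial size that accept every string of $N$ and no string of $Y$. In particular, if $(Y,N)$ is \textnormal{NP}-hard, then \collapse.
\end{lemma}

\begin{remark}
The protocols in Lemma~\ref{lem:framework} include randomized kernels and kernels that reduce to a different problem. They also include approximate Turing kernels that make at most $n^{1-\eps}$ adaptive queries of size $k^{O(1)}$.
\end{remark}

\section{Conjunctions of Many Instances}
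\label{sec:and}

We now prove Lemma~\ref{lem:framework}. Call a decision protocol \emph{normal of length $c$} if Alice always sends exactly $c$ bits, the oracle gives a possibly empty reply after each bit, and the last bit is Alice's verdict. The string of bits she sends is the \emph{transcript}. Each reply is determined by the prefix of the transcript that precedes it. The bulk of the section is devoted to the following statement.

\begin{lemma}
\label{lem:and}
Let $Y,N\subseteq\{0,1\}^s$ be disjoint. Consider a normal protocol of length $c\le10^{-7}t$ on lists of $t$ strings from $\{0,1\}^s$, in which Alice runs for at most $T$ steps. Suppose that
\begin{itemize}
\item every list with all entries in $Y$ is accepted with probability at least $9/10$, and
\item every list with one entry in $N$ and all others in $Y$ is rejected with probability at least $9/10$.
\end{itemize}
Then some nondeterministic circuit of size $(s+t+T)^{O(1)}$ accepts every string of $N$ and no string of~$Y$.
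\end{lemma}

We may assume that $Y\ne\emptyset$. The proof has three parts. We first build experiments in which inserting a YES-instance hardly changes the distribution of the transcript. We then define a score that distinguishes this from the effect of inserting a NO-instance. Finally, we show that a large score has a short proof.

\subsection{The Experiments}

An \emph{experiment} consists of strings $a_j^0,a_j^1\in Y$ for all $j\in[t]$, together with an index $i\in[t]$. Choose $\beta\in\{0,1\}^t$ uniformly at random and run the protocol on $(a_1^{\beta_1},\dots,a_t^{\beta_t})$. Let $P$ be the distribution of the transcript. For $x\in\{0,1\}^s$, let $Q_x$ be its distribution when the $i$-th entry of the list is replaced by~$x$. We write $\|\cdot\|$ for total variation distance.

The next lemma is a form of Drucker's disguising-distribution lemma~\cite{Drucker15,Dell16}. We include a proof for completeness.

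\begin{lemma}
\label{lem:hide}
There is a collection of at most $s+1$ experiments such that every $x\in Y$ satisfies $\|Q_x-P\|\le1/300$ in at least one of them.
\end{lemma}

\begin{proof}
It suffices to find, for every nonempty $U\subseteq Y$, one experiment that works for at least half of $U$. Repeating this on the remaining strings exhausts $Y$ in $s+1$ steps.

First fix the strings $a_j^b$ arbitrarily, and let $\tau$ be the transcript. Let $P_j^b$ be its distribution conditioned on $\beta_j=b$. Since $P=(P_j^0+P_j^1)/2$, we can define
\[
\delta_j:=\|P_j^0-P\|=\|P_j^1-P\|=\tfrac12\|P_j^0-P_j^1\|.
\]
Pinsker's inequality bounds $\delta_j^2$ by the mutual information $I(\beta_j;\tau)$. The bits $\beta_j$ are independent, so $\sum_jI(\beta_j;\tau)\le I(\beta;\tau)\le c$. Hence the average of the $\delta_j$ is at most $\sqrt{c/t}$.

Now draw all $a_j^b$ and $x$ independently and uniformly from $U$, and draw $i$ uniformly from $[t]$. The map $z\mapsto Q_z$ does not depend on $a_i^0$ or $a_i^1$, and it sends $a_i^b$ to $P_i^b$. Exchanging the roles of $x$ and $a_i^1$ therefore gives
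\[
\E\|Q_x-P_i^0\|=\E\|P_i^1-P_i^0\|=2\,\E\,\delta_i .
\]
By the triangle inequality, $\E\|Q_x-P\|\le3\sqrt{c/t}$. Fix an experiment for which the average over $x$ obeys this bound. By Markov's inequality, at least half of the strings $x\in U$ have $\|Q_x-P\|\le6\sqrt{c/t}<1/300$. \qed
\end{proof}

\subsection{The Score of a Transcript}

Fix an experiment and a string $x$, and abbreviate $Q:=Q_x$. We view binary strings of length at most $c$ as the nodes of a tree, in which the children of $u$ are $u0$ and $u1$. For a node $v$, let $P(v)$ and $Q(v)$ be the probabilities that the transcript starts with $v$. For a transcript $\pi$, let $\pi_j$ be its prefix of length $j$. A node counts as a prefix of itself.

For $\theta\in\{2,4\}$, call a node $v$ \emph{$\theta$-heavy} if $Q(v)>\theta P(v)$. The \emph{score} of a transcript $\pi$ with $P(\pi)>0$ is
\[
Z_\theta(x,\pi):=\min\Bigg\{4,\ \sum_{j=0}^{c-1}\ \sum_{\substack{v\in\{\pi_j0,\,\pi_j1\}\\ v\text{ is }\theta\text{-heavy}}}\frac{Q(v)}{P(\pi_j)}\Bigg\}.
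\]
Two features of this definition will matter. The score involves only the children of nodes on $\pi$, and it is nondecreasing in the numbers $Q(v)$.

\begin{lemma}
\label{lem:score}
Let $\pi$ be drawn from $P$. Then:
\begin{itemize}
\item[(a)] $\E\,Z_2(x,\pi)\le6\|Q-P\|$ for every $x$;
\item[(b)] $\E\,Z_4(x,\pi)\ge1/4$ for every $x\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta$, and let $F$ be the set of $\theta$-heavy nodes that have no $\theta$-heavy proper prefix. No node of $F$ is a prefix of another. Thus $P(F):=\sum_{v\in F}P(v)$ is the probability under $P$ that the transcript has a heavy prefix, and likewise for $Q(F)$.

The root is not heavy, so every $v\in F$ has a parent $u$. As $u$ is not heavy, $\theta P(u)\ge Q(u)\ge Q(v)>0$. Define
\[
S_j:=\sum_{v\in F\cap\{\pi_j0,\,\pi_j1\}}\frac{Q(v)}{P(\pi_j)},\qquad S:=\sum_{j=0}^{c-1}S_j .
\]
A node $v\in F$ with parent $u$ contributes $Q(v)/P(u)$ to $S$ with probability $P(u)$. Hence $\E\,S=Q(F)$.

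For (a), take $\theta=2$. Then $P(F)\le Q(F)/2$, which gives $Q(F)\le2\|Q-P\|$. If $\pi$ has no heavy prefix, every heavy child of a node on $\pi$ lies in $F$, so $Z_2\le S$. Otherwise we use $Z_2\le4$. Altogether,
\[
\E\,Z_2\le Q(F)+4P(F)\le3Q(F)\le6\|Q-P\|.
\]

For (b), take $\theta=4$. The rejecting transcripts have probability at least $9/10$ under $Q$ and at most $1/10$ under $P$. Those without a heavy prefix therefore have probability at most $4/10$ under $Q$. It follows that $\E\,S=Q(F)\ge1/2$.

It remains to show that truncating at $4$ loses little. The variable $S_j$ is determined by $\pi_j$, and if $S_j>0$ then $\pi_j$ is not heavy. In that case,
\[
\E[\,S_j+\dots+S_{c-1}\mid\pi_j\,]=\sum_{v\in F\text{ extending }\pi_j}\frac{Q(v)}{P(\pi_j)}\le\frac{Q(\pi_j)}{P(\pi_j)}\le4 .
\]
Consequently,
\[
\E\,S^2\le2\sum_{j=0}^{c-1}\E[\,S_j(S_j+\dots+S_{c-1})\,]\le8\,\E\,S .
\]
Since $Z_4\ge\min\{4,S\}\ge S-S^2/16$, we obtain $\E\,Z_4\ge\frac12\E\,S\ge1/4$. \qed
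\end{proof}

\subsection{The Verifier}

We use the set lower bound protocol of Goldwasser and Sipser. Amplifying it and fixing the verifier's coins in the standard way gives the following form.

\begin{lemma}[\cite{GS86}]
\label{lem:gs}
There are nondeterministic circuits of polynomial size that receive a Boolean circuit $C$ and a rational number $q\in(0,1]$, accept if $\Pr_z[C(z)=1]\ge q$, and reject if $\Pr_z[C(z)=1]\le q/2$. Here $z$ is a uniformly random input to $C$.
\end{lemma}

Like Feigenbaum and Fortnow~\cite{FF93} and Bogdanov and Trevisan~\cite{BT06}, we combine one-sided proofs with probabilities that are supplied as advice.\\

\noindent\textbf{The advice:} Take the experiments of Lemma~\ref{lem:hide}. For each of them, choose $O(s)$ \emph{sample transcripts} with the following property. For every $x\in\{0,1\}^s$ and $\theta\in\{2,4\}$, the average of $Z_\theta(x,\pi)$ over the samples is within $1/50$ of its expectation under $P$. Scores lie in $[0,4]$, so independent draws from $P$ have this property with positive probability, by Hoeffding's inequality and a union bound.

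The advice contains the experiments and their samples. For each sample $\pi$ and each $j<c$, it also contains the oracle's reply to $\pi_j$, cut off after $T$ bits, and the numbers $P(\pi_j)$, $P(\pi_j0)$ and $P(\pi_j1)$. These numbers are multiples of $2^{-(t+T)}$, so the advice has polynomial length.

Let $v$ be a child of $\pi_j$, where $\pi$ is a sample. From $x$ and the advice we can construct, in polynomial time, a circuit $C_{x,v}$ with acceptance probability exactly $Q_x(v)$. Its inputs are $\beta$ and Alice's coins. It simulates Alice on the list with $x$ in position $i$. It rejects as soon as her transcript disagrees with $v$, and accepts once she has sent all of $v$. Every reply needed in this simulation is a reply to a prefix of $\pi$, and so it is part of the advice.\\

\noindent\textbf{The test:} On input $x$, the verifier goes through every experiment, every sample $\pi$ of that experiment, and every child $v$ of a node $\pi_j$ with $j<c$. It guesses a multiple $q(v)$ of $2^{-(t+T)}$ in $[0,1]$. If $q(v)\ne0$, it checks that $q(v)>4P(v)$ and that the circuit of Lemma~\ref{lem:gs} accepts $(C_{x,v},q(v))$. The \emph{claimed score} of $\pi$ is
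\[
\min\Bigg\{4,\ \sum_{j=0}^{c-1}\frac{q(\pi_j0)+q(\pi_j1)}{P(\pi_j)}\Bigg\}.
\]
The verifier accepts if all checks succeed and, in every experiment, the average claimed score is at least $1/5$.

\begin{proof}[of Lemma~\ref{lem:and}]
The verifier is a nondeterministic circuit of size $(s+t+T)^{O(1)}$.

Let $x\in N$. Guess $q(v)=Q_x(v)$ for the $4$-heavy nodes, and $q(v)=0$ for all other nodes. All checks can then be passed, and the claimed score of $\pi$ equals $Z_4(x,\pi)$. By Lemma~\ref{lem:score}(b), its average in every experiment is at least $1/4-1/50>1/5$. So $x$ is accepted.

Let $x\in Y$, and consider an experiment with $\|Q_x-P\|\le1/300$. Suppose that all checks succeed. Every nonzero guess then satisfies $Q_x(v)>q(v)/2>2P(v)$. Thus $v$ is $2$-heavy and $q(v)<2Q_x(v)$, so the claimed score of $\pi$ is at most $2Z_2(x,\pi)$. By Lemma~\ref{lem:score}(a), the average claimed score in this experiment is at most $2(6/300+1/50)<1/5$. So $x$ is not accepted. \qed
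\end{proof}

\begin{proof}[of Lemma~\ref{lem:framework}]
Let $t:=s^d$ for a constant $d$ chosen below. Given $t$ strings of length $s$, Alice composes them into $(H,k)$ and runs the $\alpha$-approximate protocol three times. She accepts if some run returns a feasible solution of value at most $k$. If all strings are in $Y$, she accepts with probability at least $26/27$. If one of them is in $N$, no such solution exists and she rejects.

Each run costs at most $c_0:=\lceil t^{1-\eps}s^b\rceil$ bits, where the constant $b$ does not depend on $d$. To make the protocol normal, Alice follows every bit with a flag that is $1$ exactly at the end of a message. She pads each run with zeros to $2c_0$ bits, and sends her verdict at the very end. The length is $6c_0+1$. For $d>b/\eps$ and large $s$, this is at most $10^{-7}t$, and also $t\le2^s$. Lemma~\ref{lem:and} now gives the required circuits for all large $s$. The remaining lengths are hard-wired.

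If \textsc{Sat} reduces to $(Y,N)$, these circuits recognize the unsatisfiable formulas. Hence $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$, which is equivalent to \collapse. \qed
\end{proof}

\section{Treewidth}
\label{sec:tw}

A \emph{tree decomposition} of a graph $G$ assigns a bag of vertices to each node of a tree. Every edge must lie inside a bag, and the bags containing any given vertex must form a nonempty subtree. The width is the largest bag size minus one. The \TW problem asks for a decomposition of minimum width, and $\tw(G)$ denotes this minimum. We prove the following.

\begin{theorem}
\label{thm:tw}
Let $\alpha\ge1$ and $0<\eps<1$ be constants. Unless \collapse, \TW has no $\alpha$-approximate protocol of cost $n^{1-\eps}k^{O(1)}$. In particular, it has no $\alpha$-approximate polynomial kernel.
\end{theorem}

Our source of hardness is the recent theorem of Bonnet.

\begin{lemma}[\cite{Bonnet26}]
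\label{lem:bonnet}
For every constant $\alpha\ge1$, it is \textnormal{NP}-hard to approximate treewidth within a factor of $\alpha$.
\end{lemma}

Increasing $\alpha$ only weakens the guarantee of a protocol, so we assume that $\alpha$ is an integer. Consider pairs $(G,w)$, where $G$ is a graph on $[m]$ with at least one edge and $1\le w<m$. Let $Y_\alpha$ consist of the pairs with $\tw(G)\le w$, and let $N_\alpha$ consist of those with $\tw(G)>\alpha w$. We encode a pair by the adjacency matrix of $G$, padded with zeros to length $m^3+w$. Pairs of the same length then have the same $m$ and the same $w$.

\begin{lemma}
\label{lem:tw-comp}
There is an $\alpha$-gap AND-composition from $(Y_\alpha,N_\alpha)$ to \TW.
\end{lemma}

\begin{proof}
Given $(G_1,w),\dots,(G_t,w)$, let $H$ be the disjoint union of the graphs $G_i$, and let $k:=\alpha w$. Then $H$ has $tm$ vertices, $k\le\alpha m$, and $\tw(H)=\max_i\tw(G_i)$. If all pairs are in $Y_\alpha$, then $1\le\tw(H)\le w=k/\alpha$. If one of them is in $N_\alpha$, then $\tw(H)>k$. \qed
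\end{proof}

The next lemma is unconditional. It says that a lossy kernel would make the quality of an approximate decomposition certifiable.

\begin{lemma}
\label{lem:tw-cert}
Suppose that \TW has an $\alpha$-approximate protocol of cost $n^{1-\eps}k^{O(1)}$. Then there are nondeterministic circuits of polynomial size with the following properties. On every graph $G$ some computation accepts, and every accepting computation outputs a tree decomposition of $G$ of width at most $\alpha\cdot\tw(G)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:framework} and~\ref{lem:tw-comp}, there are polynomial-size nondeterministic circuits $D$ that accept all of $N_\alpha$ and none of $Y_\alpha$. Edgeless graphs are trivial, so let $G$ have $m$ vertices and at least one edge. Guess an integer $0\le w<m$ and a tree decomposition of $G$ with at most $m$ bags and width at most $\alpha(w+1)$. If $w\ge1$, also guess an accepting computation of $D$ on $(G,w)$. Accept and output the decomposition if all guesses are valid.

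Acceptance implies $\tw(G)\ge w+1$. This is clear for $w=0$, and for $w\ge1$ it holds because $(G,w)\notin Y_\alpha$. So the output has width at most $\alpha\cdot\tw(G)$.

To see that some computation accepts, take an optimal decomposition and $w:=\lceil\tw(G)/\alpha\rceil-1$. Then $\alpha w<\tw(G)\le\alpha(w+1)$, so either $w=0$ or $(G,w)\in N_\alpha$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:bonnet}, \textsc{Sat} can be decided in polynomial time using any procedure that returns $\alpha$-approximate tree decompositions. Suppose that the protocol exists. Answer each call to the procedure by guessing an accepting computation of the circuit of Lemma~\ref{lem:tw-cert}, and reuse the answer if a call is repeated. Such guesses always exist and always give valid answers. Hence unsatisfiability has polynomial-size nondeterministic circuits, and \collapse. The statement about kernels follows from Lemma~\ref{lem:kernel}. \qed
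\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:tw-comp} and~\ref{lem:tw-cert} use little about treewidth beyond its behavior under disjoint union. With obvious changes to the encoding, they apply to pathwidth, treedepth and cutwidth. For each of these, NP-hardness of constant-factor approximation thus excludes constant-ratio polynomial kernels unless \collapse.
\end{remark}

\section{Edge Clique Cover}
\label{sec:ecc}

The \ECClong (\ECC) problem asks for a smallest family of cliques such that every edge lies inside one of them. We write $\ecc(G)$ for the size of such a family. Because values are truncated at $k+1$, every feasible solution is $(k+1)$-approximate. We show that polynomial kernels cannot do much better.

\begin{theorem}
\label{thm:ecc}
Let $0<\eps<1$. Unless \collapse, \ECC has no $k^{1-\eps}$-approximate protocol of cost $n^{1-\eps}k^{O(1)}$. In particular, it has no $k^{1-\eps}$-approximate polynomial kernel.
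\end{theorem}

We compose from graph coloring, using the theorem of Feige and Kilian as derandomized by Zuckerman.

\begin{lemma}[\cite{FK98,Zuckerman07}]
\label{lem:chi}
For every constant $0<\eta<1/2$, it is \textnormal{NP}-hard to distinguish $m$-vertex graphs with $\chi(G)\le m^\eta$ from those with $\chi(G)\ge m^{1-\eta}$.
\end{lemma}

Disjoint union does not help here, since it adds up the optima. Instead we let different instances share cliques, and pay $O(\log t)$ additional cliques for the edges between instances, as in the exact composition of Cygan \emph{et al.}~\cite{CKPPW14}. Within each instance we enlarge the gap by a lexicographic power, following the approach of Chalermsook \emph{et al.}~\cite{CHHK14} to biclique covers.

Set $r:=\lceil3/\eps\rceil+2$. Let $G_1,\dots,G_t$ be graphs on $[m]$, given by adjacency matrices of length $s=m^2$. The graph $H$ consists of two cliques $A=\{a_x:x\in X\}$ and $B=\{b_x:x\in X\}$, where $X:=[t]\times[m]^r$. For $x=(i,u_1,\dots,u_r)$ and $y=(j,v_1,\dots,v_r)$, we join $a_x$ to $b_y$ in three cases:
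\begin{itemize}
\item \emph{diagonal edges}: $x=y$;
\item \emph{outer edges}: $i\ne j$;
\item \emph{inner edges}: $i=j$, $x\ne y$, and $u_pv_p\notin E(G_i)$ for the first index $p$ with $u_p\ne v_p$.
\end{itemize}

\begin{lemma}
\label{lem:ecc-yes}
If every $G_i$ is $q$-colorable, then $\ecc(H)\le(rm+1)q^r+2\lceil\log t\rceil+2$.
\end{lemma}

\begin{proof}
The cliques $A$ and $B$ cover all edges inside them. Give the indices in $[t]$ distinct binary labels of length $\lceil\log t\rceil$. For each position and each bit value, take the vertices of $A$ whose label has that value there, and the vertices of $B$ whose label does not. These $2\lceil\log t\rceil$ sets are cliques, and they cover the outer edges.

Fix proper colorings $f_i:[m]\to[q]$. The \emph{pattern} of $(i,u_1,\dots,u_r)$ is $(f_i(u_1),\dots,f_i(u_r))$. For each $\gamma\in[q]^r$, take all $a_x$ and $b_x$ such that $x$ has pattern $\gamma$. This set is a clique, since two vertices of $G_i$ with the same color are nonadjacent. These $q^r$ cliques cover the diagonal edges.

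Finally, fix $p\in[r]$, $\gamma\in[q]^{p-1}$ and $u\in[m]$. Among the tuples whose pattern starts with $\gamma$, take
\begin{itemize}
\item all $a_x$ with $x=(i,u_1,\dots,u_r)$ and $u_p=u$, and
\item all $b_y$ with $y=(j,v_1,\dots,v_r)$, $v_p\ne u$ and $uv_p\notin E(G_j)$.
\end{itemize}
Consider such a pair $a_x,b_y$. If $i\ne j$, it is an outer edge. If $i=j$, the first difference between $x$ and $y$ occurs at some index $p'\le p$. The two vertices at that index are nonadjacent in $G_i$, by their common color if $p'<p$ and by construction if $p'=p$. So the set is a clique. Every inner edge lies in one of these at most $rmq^{r-1}$ cliques, namely one in which $p$ is its first differing index. \qed
\end{proof}

\begin{lemma}
\label{lem:ecc-no}
For every $i\in[t]$, we have $\ecc(H)\ge\big(\chi(G_i)/(1+\ln m)\big)^r$.
\end{lemma}

\begin{proof}
The fractional chromatic number of $G_i$ is at least $W:=\chi(G_i)/(1+\ln m)$~\cite{Lovasz75}. By linear programming duality, there are weights $\omega:[m]\to\mathbb{R}_{\ge0}$ of total at least $W$ such that every independent set of $G_i$ has weight at most $1$. Give the tuple $(u_1,\dots,u_r)$ the weight $\prod_p\omega(u_p)$. The total weight of $[m]^r$ is at least $W^r$.

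Call a set of tuples \emph{free} if any two distinct members are nonadjacent in $G_i$ at their first differing coordinate. The first coordinates of a free set form an independent set. The members with a given first coordinate form a free set once that coordinate is deleted. By induction on the length of the tuples, every free set has weight at most $1$.

For a clique $C$ of $H$, let $I_C$ be the set of tuples $u\in[m]^r$ with $a_{(i,u)},b_{(i,u)}\in C$. For distinct $u,v\in I_C$, the pair $a_{(i,u)}b_{(i,v)}$ must be an inner edge, so $I_C$ is free. An edge clique cover covers all diagonal edges, so its sets $I_C$ cover $[m]^r$. It therefore has at least $W^r$ cliques. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ecc}]
Take the promise problem of Lemma~\ref{lem:chi} with $\eta:=1/r$, and output $(H,k)$ with $k:=m^{r-2}$. As $r$ is a constant, $H$ has $2tm^r=t\cdot s^{O(1)}$ vertices and can be built in polynomial time. Let $m$ be large and $t\le2^s$.

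If $\chi(G_i)\le m^{1/r}$ for all $i$, then Lemma~\ref{lem:ecc-yes} gives
\[
1\le\ecc(H)\le(rm+1)m+2m^2+2\le m^3\le k^{\eps}=k/k^{1-\eps}.
\]
If $\chi(G_i)\ge m^{1-1/r}$ for some $i$, then Lemma~\ref{lem:ecc-no} gives
\[
\ecc(H)\ge m^{r-1}/(1+\ln m)^r>k.
\]
This is a $k^{1-\eps}$-gap AND-composition from an NP-hard promise problem. Lemmas~\ref{lem:framework} and~\ref{lem:kernel} complete the proof. \qed
\end{proof}

\section{Upper Bounds}

We close by showing that the exponent of $n$ in Theorems~\ref{thm:tw} and~\ref{thm:ecc} cannot be increased, even for exact solutions.

\begin{theorem}
\TW and \ECC have deterministic protocols of cost $O(kn\log n)$ that find an optimal solution whenever the optimum is at most $k$.
\end{theorem}

\begin{proof}
We may assume $1\le k\le n^2$. Alice begins by sending $n$ and $k$.

A graph of treewidth at most $k$ has at most $kn$ edges. So for \TW, Alice gives up if $G$ has more edges than that. Otherwise she sends the edge list and receives an optimal decomposition.

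For \ECC the graph may be dense, and we use the halving algorithm of online learning~\cite{Littlestone88}. The oracle maintains a family $\mathcal F$, which initially contains all graphs on $[n]$ that have an edge clique cover of size at most $k$. There are at most $2^{kn}$ of them. In each round the oracle sends the graph $M$ whose edges are the pairs that are edges in more than half of the members of $\mathcal F$. It also sends an optimal edge clique cover of $M$. If $M=G$, Alice outputs this cover. Otherwise she names a pair of vertices on which $M$ and $G$ disagree, and the oracle discards all members of $\mathcal F$ that agree with $M$ on this pair.

Each such round removes at least half of $\mathcal F$ and never removes $G$. Hence, if $\ecc(G)\le k$, Alice succeeds after naming at most $kn$ pairs. If she has not succeeded by then, she gives up. Each pair costs $O(\log n)$ bits. \qed
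\end{proof}

\end{document}
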